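# Oblique Boundary Conditions in Stochastic Homogenization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove homogenization of linear uniformly elliptic equations in non-divergence form when the coefficients, the direction of the oblique derivative, and the boundary data all oscillate randomly. The result holds for all smooth stationary ergodic media in smooth strictly convex domains. For mixing media it holds in every smooth bounded domain, with no assumption on the mixing rate. This answers, for linear equations with Neumann or oblique conditions, a question of Feldman, Kim, and Souganidis. The main tool is a boundary inequality of Aleksandrov–Bakelman–Pucci type, which we obtain by bounding the entropy of the boundary Green measure by two square functions.

**Contents**

1. Introduction
2. Main results and strategy
3. Arguments for the main results
4. Argument for Proposition 3: Entropy of the boundary Green measure
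5. Argument for Proposition 4: Moments of the square function
6. Argument for Proposition 6: Well-posedness of the effective problem

Appendix A. Oblique problems and adjoint solutions

## 1. Introduction

To homogenize the uniformly elliptic equation
$$-a(\tfrac x\varepsilon):D^2u_\varepsilon=f \tag{1.1}$$
with fixed Dirichlet data, one needs only stationarity and ergodicity of $a$. This was shown by Papanicolaou and Varadhan [20] and extended to fully nonlinear equations by Caffarelli, Souganidis, and Wang [5]. Both proofs rest on the Aleksandrov–Bakelman–Pucci (ABP) inequality, which allows one to ignore the small part of the domain where the medium has not yet averaged. No such inequality holds in general on the boundary. Harmonic measure may be singular with respect to surface measure [28], so a small part of the boundary may carry all of the influence.

We study the problem
$$
\begin{aligned}
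u_\varepsilon-a(\tfrac x\varepsilon):D^2u_\varepsilon&=f&&\text{in }D,\\
-\gamma(x,\tfrac x\varepsilon)\cdot\nabla u_\varepsilon&=g(x,\tfrac x\varepsilon)&&\text{on }\partial D,
\end{aligned}\tag{1.2}
$$
where $a$, $\gamma$, and $g$ are jointly stationary in the fast variable. It describes a diffusion in a random environment that is reflected at the boundary in a random direction.

**Oscillating boundary conditions for non-divergence equations.** Periodic problems in rationally oriented half-spaces were treated by Tanaka [25], Arisawa [1], and Barles, Da Lio, Lions, and Souganidis [2]. The last of these papers names general domains as an open problem even for linear equations. Choi and Kim [8] homogenized periodic Neumann data in general domains when the effective operator is rotation invariant. Guillen and Schwab [15] recast the problem in a strip as a nonlocal equation on the boundary. Periodic oblique conditions in strips of arbitrary orientation were homogenized in [9], where the extension to curved domains is left open.

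For random operators in divergence form, conormal reflection was homogenized by Rhodes [22] and by Chen, Croydon, and Kumagai [7]. Bella, Fischer, Josien, and Raithel [4] estimated Dirichlet boundary layers under a spectral gap assumption.

The work closest to ours is that of Feldman, Kim, and Souganidis [13]. They homogenize random Dirichlet and Neumann data for a fully nonlinear operator that does not oscillate, assuming a quantitative mixing condition. They leave open the case in which the second-order term and the boundary data are both random. They also identify the lack of a boundary ABP inequality as an obstacle to a theory based on ergodicity alone.

**Oblique conditions in ergodic media.** We solve this problem for (1.2), which includes the Neumann condition. We show that $u_\varepsilon$ converges to the solution of a deterministic problem
$$
\bar u-\bar a:D^2\bar u=f\quad\text{in }D,\qquad -\bar\gamma\cdot\nabla\bar u=\bar g\quad\text{on }\partial D. \tag{1.3}
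$$
The ellipticity ratio and the size of the tangential part of $\gamma$ are arbitrary, and the three fields may be correlated in any way. The convergence is almost sure for the half-space cell problem and holds in $L^1(\mathbb P;L^\infty(D))$ in bounded domains. We do not address fully nonlinear operators, oscillating Dirichlet data, or rates.

**A boundary inequality of ABP type.** We bound the influence of a small part of the boundary in terms of its surface measure and a square function of $a$. The square function records how far $a$ is, at each scale, from a constant matrix *that may depend on the scale*. The distance to $\bar a$ can decay arbitrarily slowly in an ergodic medium, but this square function is finite in every stationary medium. The estimate does not depend on any regularity of $\gamma$.

**Notation.** We let $d\ge2$ and $n=d-1$. The domain $D\subset\mathbb R^d$ is bounded and of class $C^\infty$, with boundary $\Gamma$, inner unit normal $\nu$, and tangential gradient $\nabla_\Gamma$. Balls in $\mathbb R^d$ and $\mathbb R^n$ are denoted by $B_r(x)$ and $B_r'(y)$. The constants $C$ and those implied by $\lesssim$ depend only on $d$, $D$, and the number $\lambda$ in (A1) below. We fix $\alpha=\alpha(d,\lambda)\in(0,\frac12)$ so small that the Hölder estimates of Appendix A hold.

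For a function $w\ge0$ we write $w(E)=\int_Ew$. For a function $G$ on a boundary, $G^*_\rho(x)$ is the supremum of $G$ over the boundary points at distance at most $\rho$ from $x$. The labels (K1)–(K6) refer to known results stated in Appendix A.

## 2. Main results and strategy

Section 2.1 contains the assumptions. Theorem 1 constructs the effective boundary data, and Theorem 2 is the homogenization result.

### 2.1. Setting

Let $\Omega$ be a compact metric space with a continuous action $(\tau_y)_{y\in\mathbb R^d}$ and a Borel probability measure $\mathbb P$. We call a function $F$ on $\Gamma\times\Omega$ *regular* if it is continuous and $(x,y)\mapsto F(x,\tau_y\omega)$ is smooth, with each derivative bounded uniformly in $(x,y,\omega)$. The same term applies to functions on $\Omega$. We write
$$F^\varepsilon(x)=F(x,\tau_{x/\varepsilon}\omega),\qquad F_p=F(p,\cdot).$$

The data are $f\in C^\infty(\bar D)$, a symmetric matrix field $a$ on $\Omega$, and fields $\gamma$ and $g$ on $\Gamma\times\Omega$. The coefficients in (1.2) are $a^\varepsilon,\gamma^\varepsilon,g^\varepsilon$.

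*Assumptions.*

- **(A1)** *Ellipticity and obliqueness.* For some $\lambda\in(0,1]$ we have $\lambda I\le a\le I$, $\gamma\cdot\nu=1$, and $|\gamma|\le1/\lambda$.
- **(A2)** *Stationarity and ergodicity.* The measure $\mathbb P$ is invariant and ergodic under $(\tau_y)$.
- **(A3)** *Small-scale regularity.* The fields $a$, $\gamma$, and $g$ are regular.

We call $p\in\Gamma$ *resonant* if some nonconstant function in $L^2(\mathbb P)$ is invariant under all $\tau_y$ with $y\perp\nu(p)$. The set of non-resonant points is denoted by $\Gamma_0$.

- **(A4)** There are at most countably many resonant points.

Compactness of $\Omega$ is no restriction: for stationary fields with uniformly bounded derivatives, take the closure of the set of realizations under locally uniform convergence. The normalization $\gamma\cdot\nu=1$ is achieved by dividing the boundary condition by $\gamma\cdot\nu$.

**Example 1.** If the action is mixing, every nontrivial subgroup acts ergodically. Then $\Gamma_0=\Gamma$ for every $D$.

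**Example 2.** If $D$ is strictly convex, (A4) follows from (A2). Indeed, consider the projections of $L^2(\mathbb P)$ onto the functions invariant under two distinct hyperplanes. They commute, and by (A2) their product projects onto the constants. The corresponding spaces of mean-zero invariant functions are therefore orthogonal. By separability, only countably many hyperplanes are non-ergodic (compare [21]), and each is the tangent direction at only two points of $\Gamma$.

Some condition like (A4) is needed. If $\Omega$ is a torus, $g=\cos\omega_1$, and $D$ has a flat face in $\{x_1=0\}$, then the datum on that face is a random constant and does not average.

### 2.2. Theorem 1: The effective boundary data

For $p\in\Gamma$ let $H_p=\{y:y\cdot\nu(p)>0\}$. Given a regular $F$ and $\theta\in(0,1]$, let $v_\theta$ be the bounded solution of the cell problem
$$
\begin{aligned}
a(\tau_y\omega):D^2v_\theta&=0&&\text{in }H_p,\\
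v_\theta-\theta^{-1}\gamma(p,\tau_y\omega)\cdot\nabla v_\theta&=F(p,\tau_y\omega)&&\text{on }\partial H_p.
\end{aligned}\tag{2.1}
$$

**Theorem 1.** *Assume (A1)–(A3). For each $p\in\Gamma_0$ there is a probability measure $\mathbb Q_p$ on $\Omega$ with the following property. Let $F$ be regular and set $\bar F(p)=\int F_p\,d\mathbb Q_p$. Then, almost surely,*
$$\lim_{\theta\to0}\ \sup_{H_p\cap B_{N/\theta}}|v_\theta-\bar F(p)|=0\qquad\text{for every }N\ge1.$$
*Moreover, $\bar F$ is continuous on $\Gamma_0$.*

This defines bounded continuous functions $\bar\gamma$ and $\bar g$ on $\Gamma_0$, with $\bar\gamma\cdot\nu=1$.

### 2.3. Theorem 2: Homogenization in bounded domains

Let $\bar a$ be the effective matrix of (1.1). A *supersolution* of (1.3) is a function $\phi\in C^\infty(\bar D)$ with
$$\phi-\bar a:D^2\phi\ge f\quad\text{in }D,\qquad-\bar\gamma\cdot\nabla\phi\ge\bar g\quad\text{on }\Gamma_0.$$
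*Subsolutions* satisfy the reverse inequalities. A *solution* is a function that is both a uniform limit of supersolutions and a uniform limit of subsolutions.

**Theorem 2.** *Assume (A1)–(A4). Then (1.3) has exactly one solution $\bar u$, and the solutions of (1.2) satisfy*
$$\lim_{\varepsilon\to0}\mathbb E\,\|u_\varepsilon-\bar u\|_{L^\infty(D)}=0.$$

### 2.4. Strategy

Both theorems follow once we know that the boundary Green measure $\mu$ does not concentrate (Proposition 3). To prove this, we consider the harmonic extension $u$ of $\mu$. We express $\nabla u$ by testing the adjoint equation with the solution of a constant-coefficient oblique problem in a half-space. The result is bounded by the oscillations of $a$ and $\gamma$ at the given scale. We then integrate $u\log u$ over planes parallel to the boundary. The terms linear in the oscillations drop out, and only their squares have to be summed over the scales.

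The squares coming from $\gamma$ are summable because the $\mu$-weighted averages of $\gamma$ form a bounded martingale. Those coming from $a$ are summable for a similar reason, and stationarity transfers this from the bulk to the boundary (Proposition 4). Finally, $\bar\gamma$ may be discontinuous at a dense set of resonant points, so the well-posedness of (1.3) needs its own argument (Proposition 6).

Several ingredients have precedents. In [4], a boundary layer is paired with a constant-coefficient dual solution and the leading term is removed by tangential averaging. Square function criteria for absolute continuity of elliptic measure go back to Fefferman, Kenig, and Pipher [12], and our square function is a weighted form of Wilson's [27]. Positivity and a linear PDE constraint are used to exclude singular parts of measures by De Philippis and Rindler [10]. The construction of $\mathbb Q_p$ adapts [20] to the boundary operator considered in [15]. The removal of isolated discontinuities follows an idea of Cerutti, Escauriaza, and Fabes [6] for interior equations.

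## 3. Arguments for the main results

### 3.1. The boundary estimate and the square function

A *configuration* $(U,a,\gamma)$ consists of a domain $U$, equal to $D$ or to a half-space, and deterministic fields $a$ on $\mathbb R^d$ and $\gamma$ on $\partial U$. These are required to satisfy (A1) and to have bounded derivatives of all orders. Our constants do not depend on these derivatives.

By (K1), the bounded solution of
$$a:D^2v=0\quad\text{in }U,\qquad v-\gamma\cdot\nabla v=G\quad\text{on }\partial U\tag{3.1}$$
is $v(x)=\int G\,d\mu_x$ for a probability measure $\mu_x$ on $\partial U$. There is also a Radon measure $m_x\ge0$ on $\bar U$ such that
$$\int(\phi-\gamma\cdot\nabla\phi)\,d\mu_x-\int a:D^2\phi\,dm_x=\phi(x)\qquad\text{for }\phi\in C^2_c(\mathbb R^d).\tag{3.2}$$

An *adjoint solution* is a solution of $\partial_i\partial_j(a_{ij}w)=0$. By Lemma 9 in the appendix, there is a positive adjoint solution $w$ on $\mathbb R^d$. It is unique up to a constant factor, and it is a doubling weight.

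Let $\mathcal T(x,r)$ be the set of functions $\zeta$ that vanish outside $B_r(x)$ and satisfy $[\zeta]_{C^\alpha}\le r^{-\alpha}$. It contains $\vartheta=(1-|\cdot-x|/r)_+$. We define
$$A(x,r)=\frac{\int\vartheta\,a\,w}{\int\vartheta\,w},\qquad
\beta(x,r)=\sup_{\zeta\in\mathcal T(x,r)}\frac{\big|\int\zeta\,(a-A(x,r))\,w\big|}{w(B_r(x))},\tag{3.3}$$
and
$$S_\rho(x)=\int_0^\infty\beta(x,r)^2\min\{1,r/\rho\}^{3/4}\,\frac{dr}r.\tag{3.4}$$

**Proposition 3.** *There is $r_0=r_0(D)>0$ such that the following holds for every configuration. If $x_0,x_1\in\partial U$, $0<\rho\le r_0$, $\Lambda\ge8$, and $G:\partial U\to[0,1]$ is continuous, then*
$$\int_{B_{r_0}(x_1)}G\,d\mu_{x_0}\lesssim\frac1{\log\Lambda}+\Lambda\|G^*_\rho\|_{L^1(\partial U\cap B_1(x_1))}+\Lambda\|S_\rho\|_{L^{8d}(\partial U\cap B_1(x_1))}.\tag{3.5}$$

**Proposition 4.** *Assume (A1)–(A3), and form $S_K$ from the field $y\mapsto a(\tau_y\omega)$. Then $s_K:=\|S_K(0)\|_{L^{8d}(\mathbb P)}$ is finite for $K\ge1$ and tends to $0$ as $K\to\infty$.*

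These are proved in Sections 4 and 5. Since $w$ is unique, $\beta$ is covariant under translations and dilations. For the field $a^\varepsilon$ we therefore have
$$\|S_{K\varepsilon}(x)\|_{L^{8d}(\mathbb P)}=s_K\qquad\text{for all }x\in\mathbb R^d.\tag{3.6}$$

In $D$ we use Proposition 3 in the form of a maximum principle.

**Corollary 5.** *Let $U=D$, let $G,\rho,\Lambda$ be as in Proposition 3, and let $\delta\ge0$. If $W\in C^\infty(\bar D)$ satisfies $W-a:D^2W\le\delta$ in $D$ and $-\gamma\cdot\nabla W\le G+\delta$ on $\Gamma$, then*
$$\sup_DW\lesssim\delta+\frac1{\log\Lambda}+\Lambda\|G^*_\rho\|_{L^1(\Gamma)}+\Lambda\|S_\rho\|_{L^{8d}(\Gamma)}.$$

*Proof.* By uniform approximation we may take $G$ smooth. Let $v\ge0$ solve (3.1). Then $(1-a:D^2)(W-v)\le\delta$ and $-\gamma\cdot\nabla(W-v)\le v+\delta$. Hence $\sup W\lesssim\delta+\sup_\Gamma v$ by (K1). Cover $\Gamma$ by finitely many balls of radius $r_0$ and apply (3.5). ∎

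### 3.2. Proof of Theorem 1

**Step 1: The boundary resolvent.** For a regular $F$ on $\Omega$, set $R_{p,\theta}F(\omega)=v_\theta(0)$. We omit $p$ when it is fixed. By uniqueness, $v_\theta(y)=R_\theta F(\tau_y\omega)$ for $y\in\partial H_p$.

Schauder estimates and uniqueness also show that $(p,\omega)\mapsto R_{p,\theta}F_p(\omega)$ is continuous for every regular $F$ on $\Gamma\times\Omega$. Regular functions are dense in $C(\Omega)$, by mollification along orbits. Thus $R_\theta$ extends to a positive operator on $C(\Omega)$ with $R_\theta1=1$.

The boundary condition can be written as $v_\theta-\gamma\cdot\nabla v_\theta=\theta F+(1-\theta)v_\theta$. Hence $R_\theta=\theta R_1+(1-\theta)R_1R_\theta$, that is,
$$R_\theta=\sum_{j\ge0}\theta(1-\theta)^jR_1^{j+1}.\tag{3.7}$$
The function $v_\theta(\cdot/\theta)$ solves (3.1) in $H_p$, with coefficients oscillating on the scale $\theta$. So (K2) gives
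$$|R_\theta F(\tau_y\omega)-R_\theta F(\omega)|\lesssim(\theta|y|)^\alpha\|F\|_\infty\qquad\text{for }y\in\partial H_p.\tag{3.8}$$

**Step 2: An invariant measure.** In normal and tangential coordinates $(t,y)$, consider the barrier
$$\phi_N=\frac{|y|^2}{N^2}+\frac d\lambda\,\frac tN\Big(2-\frac tN\Big)$$
on the cylinder $\{0<t<N,\ |y|<N\}$. It satisfies $a:D^2\phi_N\le0$ and $|\nabla\phi_N|\lesssim1/N$, and it is at least $1$ on the top and the side. Comparison with $\phi_N+C/N$ gives $\mu_0(\{|y|\ge2N\})\lesssim1/N$ for every half-space configuration.

For $G\in C(\Omega;[0,1])$ put
$$G^{K,p}(\omega)=\max\{G(\tau_y\omega):y\in\partial H_p,\ |y|\le K\}.$$
Cover $\partial H_p\cap B_{2N}$ by $CN^n$ balls of radius $r_0$. Apply (3.5) with $\rho=K\theta$ to the problem solved by $v_\theta(\cdot/\theta)$, and take expectations using (3.6). For $\theta\le r_0/K$ we obtain $\mathbb E[R_\theta G]\le\varpi(\mathbb E[G^{K,p}]+s_K)$, where
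$$\varpi(\delta)=C\inf_{N\ge1,\ \Lambda\ge8}\Big(\frac1N+\frac{N^n}{\log\Lambda}+N^n\Lambda\delta\Big).$$
The function $\varpi$ is nondecreasing and right-continuous, and $\varpi(0)=0$.

Let $\mathbb Q_p$ be a weak limit point, as $\theta\to0$, of the probability measures $F\mapsto\mathbb E[R_\theta F]$. By (3.7) we have $\|R_\theta R_1-R_\theta\|\le2\theta$. Hence $\mathbb Q_p$ is invariant under $R_1$, and then under every $R_\theta$. In addition,
$$\int G\,d\mathbb Q_p\le\varpi\big(\mathbb E[G^{K,p}]+s_K\big)\qquad\text{for all }K\ge1.\tag{3.9}$$

Let $\Omega'$ be a $\mathbb P$-null Borel set that is invariant under shifts in $\partial H_p$. We claim that $\mathbb Q_p(\Omega')=0$. For a compact set $E\subset\Omega'$, choose continuous functions $G_j\downarrow1_E$ with values in $[0,1]$. By compactness, $G_j^{K,p}\downarrow0$ outside $\Omega'$. Thus (3.9) gives $\mathbb Q_p(E)\le\varpi(s_K)$ for every $K$, and Proposition 4 proves the claim.

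**Step 3: Convergence.** Let $p\in\Gamma_0$. By (3.8), the upper and lower limits of $R_\theta F_p$ as $\theta\to0$ are invariant under shifts in $\partial H_p$. They therefore equal constants $c^+$ and $c^-$ outside an invariant $\mathbb P$-null set. By Step 2, this also holds $\mathbb Q_p$-almost everywhere.

On the other hand, (3.7) and (K6) show that $R_\theta F_p$ converges $\mathbb Q_p$-almost everywhere, to a function with $\mathbb Q_p$-mean $\bar F(p)$. Hence $c^+=c^-=\bar F(p)$, and
$$R_{p,\theta}F_p\to\bar F(p)\qquad\mathbb P\text{-almost surely}.\tag{3.10}$$

By Egorov's theorem, the convergence is uniform on a set $E$ with $\mathbb P(E)\ge1-\delta$. Apply the ergodic theorem on $\partial H_p$ to $1_E$. Almost surely, for small $\theta$, every point of $\partial H_p\cap B_{N/\theta}$ then lies within $CN\delta^{1/n}/\theta$ of some $y\in\partial H_p$ with $\tau_y\omega\in E$. Using (3.8) and letting $\delta\to0$, we get uniform convergence on $\partial H_p\cap B_{N/\theta}$ for every $N$. Comparison with $2\|F\|_\infty\phi_{N'}(\theta\,\cdot)$, followed by $N'\to\infty$, extends it to $H_p\cap B_{N/\theta}$.

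**Step 4: Continuity.** Assume $|F|\le\frac12$ and let $p,p'\in\Gamma_0$. Put $G=|R_{p,\theta}F_p-\bar F(p)|$. Invariance gives $\bar F(p')=\int R_{p',\theta}F_{p'}\,d\mathbb Q_{p'}$, so by (3.9),
$$|\bar F(p')-\bar F(p)|\le\|R_{p',\theta}F_{p'}-R_{p,\theta}F_p\|_\infty+\varpi\big(\mathbb E[G^{K,p'}]+s_K\big).$$
As $p'\to p$, the first term tends to zero and $G^{K,p'}\to G^{K,p}$ uniformly. By (3.8), $G^{K,p}\le G+C(K\theta)^\alpha$. Now let $\theta\to0$, using (3.10), and then let $K\to\infty$. ∎

### 3.3. Proof of Theorem 2

We need the following deterministic statement, which is proved in Section 6.

**Proposition 6.** *Let $\Gamma\setminus\Gamma_0$ be countable. Let $\bar\gamma$ and $\bar g$ be bounded and continuous on $\Gamma_0$, with $\bar\gamma\cdot\nu=1$. Then (1.3) has exactly one solution.*

It now suffices to prove that $\mathbb E\sup_D(u_\varepsilon-\phi)_+\to0$ for every supersolution $\phi$. Subsolutions are handled by changing signs.

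The function $F=g+\gamma\cdot\nabla\phi$ is regular, and $\bar F\le0$ on $\Gamma_0$. Multiplying $f$, $g$, and $\phi$ by a positive constant, we may assume $|F|\le1$.

**Step 1: The interior correction.** Let $Z_\varepsilon$ solve
$$-a^\varepsilon:D^2Z_\varepsilon=(a^\varepsilon-\bar a):D^2\phi\quad\text{in }D,\qquad Z_\varepsilon=0\quad\text{on }\Gamma.$$
These functions are uniformly bounded. By (K3), applied to $\phi+Z_\varepsilon$, we have $\|Z_\varepsilon\|_\infty\to0$ almost surely.

Let $t$ denote the distance to $\Gamma$. For small $\delta$, comparison with multiples of $t(2\delta-t)$ in $\{t<\delta\}$ gives
$$\|\nabla Z_\varepsilon\|_{L^\infty(\Gamma)}\lesssim\delta^{-1}\|Z_\varepsilon\|_\infty+\delta\|D^2\phi\|_\infty.$$
Hence $\delta_\varepsilon:=\|Z_\varepsilon\|_\infty+\|\nabla Z_\varepsilon\|_{L^\infty(\Gamma)}$ satisfies $\mathbb E\delta_\varepsilon\to0$.

**Step 2: The boundary correction.** Fix $\theta$ and $K$. Let $V_\varepsilon$ solve
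$$a^\varepsilon:D^2V_\varepsilon=0\quad\text{in }D,\qquad V_\varepsilon-\frac\varepsilon\theta\,\gamma^\varepsilon\cdot\nabla V_\varepsilon=F^\varepsilon\quad\text{on }\Gamma.$$
Then $|V_\varepsilon|\le1$. We claim that, as $\varepsilon\to0$,
$$|V_\varepsilon(p')-R_{p,\theta}F_p(\tau_{p/\varepsilon}\omega)|\le C(K\theta)^\alpha+o(1),\tag{3.11}$$
uniformly in $\omega$ and in $p,p'\in\Gamma$ with $|p-p'|\le K\varepsilon$.

By compactness, it suffices to check this along sequences with $p_\varepsilon\to p$ and $\tau_{p_\varepsilon/\varepsilon}\omega_\varepsilon\to\omega$. By Schauder estimates and uniqueness, $V_\varepsilon(p_\varepsilon+\varepsilon\,\cdot)$ then converges locally uniformly to the solution of (2.1) at $(p,\omega)$. The claim follows from (3.8) and the continuity of $(p,\omega)\mapsto R_{p,\theta}F_p(\omega)$.

**Step 3: Conclusion.** The function $W=u_\varepsilon-\phi-Z_\varepsilon-\frac\varepsilon\theta V_\varepsilon$ satisfies
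$$W-a^\varepsilon:D^2W\le\delta_\varepsilon+\frac\varepsilon\theta\quad\text{in }D,\qquad-\gamma^\varepsilon\cdot\nabla W=V_\varepsilon+\partial_\nu Z_\varepsilon\quad\text{on }\Gamma.$$
Apply Corollary 5 with $G=(V_\varepsilon)_+$ and $\rho=K\varepsilon$. By (3.6), (3.11), and stationarity,
$$\limsup_{\varepsilon\to0}\mathbb E\sup_D(u_\varepsilon-\phi)_+\lesssim\frac1{\log\Lambda}+\Lambda\Big(\int_\Gamma\mathbb E(R_{p,\theta}F_p)_+\,dp+(K\theta)^\alpha+s_K\Big).$$
The integral tends to zero as $\theta\to0$, by (3.10) and because $\bar F\le0$ almost everywhere. Let $\theta\to0$, then $K\to\infty$, and finally $\Lambda\to\infty$. ∎

## 4. Argument for Proposition 3: Entropy of the boundary Green measure

We use two lemmas, whose proofs are given in Section 4.2. The first collects properties of the quantities in (3.3).

**Lemma 7.**

*(i) For every constant matrix $A'$,*
$$\beta(x,r)+|A(x,r)-A'|\lesssim\sup_{\zeta\in\mathcal T(x,r)}\frac{|\int\zeta(a-A')w|}{w(B_r(x))}.$$

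*(ii) If $B_r(x)\subset B_{r'}(x')$ and $r'\le8r$, then $\beta(x,r)+|A(x,r)-A(x',r')|\lesssim\beta(x',r')$.*

*(iii) Let $v\ge0$ be an adjoint solution in $B_{2r}(x)$. If $\zeta$ vanishes outside $B_r(x)$ and $|\nabla\zeta|\le1/r$, then*
$$\Big|\int\zeta\,(a-A(x,r))\,v\Big|\lesssim\beta(x,r)\,v(B_r(x)).$$

The second provides the test functions. We write points of the upper half-space as $(t,y)\in[0,\infty)\times\mathbb R^n$. The Poisson kernel is $P_s(y)=c_ns(s^2+|y|^2)^{-(n+1)/2}$.

**Lemma 8.** *Let $\bar A$ be a constant symmetric matrix with $C^{-1}I\le\bar A\le CI$. Let $\bar c\in\mathbb R^d$ satisfy $\bar c_1\ge1$ and $|\bar c|\le C$. Let $\partial$ be one of $\partial_s,\partial_{z_1},\dots,\partial_{z_n}$. For $s>0$ and $z\in\mathbb R^n$ there is a smooth function $\varphi_{s,z}$ on $\{t\ge0\}$ with*
$$\bar A:D^2\varphi_{s,z}=0,\qquad-\bar c\cdot\nabla\varphi_{s,z}(0,y)=\partial\,[P_s(y-z)],$$
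$$|D^l\varphi_{s,z}(t,y)|\lesssim(s+t+|y-z|)^{-n-l}\qquad\text{for }0\le l\le3.\tag{4.1}$$
*Moreover, $\nabla\varphi_{s,z}(0,\cdot)=P_{s/2}*\nabla\varphi_{s/2,z}(0,\cdot)$.*

### 4.1. Proof of Proposition 3

**Step 1: Flattening.** Move $x_1$ to the origin, rotate, and dilate by $1/(2r_0)$. We keep the name $\rho$ for the dilated radius, so that $\rho\le\frac12$. For small $r_0$ there is a smooth function $h$ with $h(0)=0$ and $|\nabla h|,|D^2h|\le1$ such that
$$\Psi(t,y)=(t+h(y),y)$$
maps $B_{10}\cap\{t>0\}$ onto $U\cap\Psi(B_{10})$. Both $\Psi$ and its inverse are $2$-Lipschitz.

Let $J(y)=D\Psi^{-1}$ and $c=J\gamma$. Then $c_1\ge1$ and $|c|\le C$. Let $\mu$, $m$, and $\pi$ be the measures $\mu_{x_0}$, $m_{x_0}/(2r_0)$, and $2r_0(\mu_{x_0}-\delta_{x_0})$ in the new coordinates, restricted to $B_{10}$. Identity (3.2) becomes
$$\int\big[(JaJ^T):D^2\varphi-(a:D^2h)\,\partial_t\varphi\big]\,dm+\int c\cdot\nabla\varphi\,d\mu=\int\varphi\,d\pi\tag{4.2}$$
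for $\varphi\in C^2_c(B_{10})$. The measures $\mu$ and $|\pi|$ live on $\{t=0\}$ and have mass at most $1$, and $\pi\le\mu$. Since $x_0\in\partial U$, the measure $m_{x_0}$ is an adjoint solution in $U$, and so has a smooth density there. We may assume $\mu\ne0$.

We first control $m$ by $\mu$. For $r\le1$ and $|y|\le5$, test (4.2) with
$$\varphi(x)=\big(3-|x-(-r,y)|/r\big)_+^k.$$
If $k=k(d,\lambda)$ is large, the bracket in (4.2) is nonnegative on $\{t\ge0\}$ and at least $r^{-2}$ on its intersection with $B_r(0,y)$. Since $\pi\le\mu$, this yields
$$m(B_r(0,y))\lesssim r\,\mu(B'_{3r}(y)).\tag{4.3}$$
By a covering, $m(\{t\le r,\ |y|\le4\})\lesssim r$ for $r\le\frac14$.

**Step 2: A formula for the gradient of the harmonic extension.** Define
$$u(s,z)=P_s*\mu(z),\qquad\bar c(s,z)=\frac{P_s*(c\mu)(z)}{u(s,z)}.$$
Fix $0<s\le1$ and $|z|\le2$, and put $Z=\Psi(0,z)$. Let $\varphi=\varphi_{s,z}$ be given by Lemma 8 for $\bar A=J(z)A(Z,s)J(z)^T$ and $\bar c=\bar c(s,z)$. Then $\partial u(s,z)=-\int\bar c\cdot\nabla\varphi\,d\mu$.

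Let $\chi$ be a cutoff that equals $1$ on $\{|t|\le\frac18,\ |y|\le3\}$ and is supported in $\{|t|\le\frac14,\ |y|\le4\}$. Testing (4.2) with $\chi\varphi$, we obtain $\partial u(s,z)=I_1+I_2+I_3$, where
$$I_1=\int(c-\bar c)\cdot\nabla\varphi\,d\mu,\qquad I_2=\int\chi\,\big(a-A(Z,s)\big):J(z)^TD^2\varphi\,J(z)\,dm,$$
and
$$|I_3|\lesssim1+\int\frac{d|\pi|(y)}{(s+|y-z|)^n}+\int_{\operatorname{supp}\chi}\frac{dm(t,y)}{(s+t+|y-z|)^{n+1}}.$$
The term $I_3$ collects the errors from the cutoff, from $\pi$, from the first-order term in (4.2), and from replacing $J(y)$ by $J(z)$. Each is estimated by (4.1). The last bound of Step 1 gives
$$\int_0^1\!\!\int_{B_2'}|I_3|\,dz\,ds\lesssim1+\int_{\operatorname{supp}\chi}\log(1+1/t)\,dm\lesssim1.\tag{4.4}$$

Either $|\partial u|\le2|I_1+I_2|$ or $|\partial u|\le2|I_3|$. Since always $s|\partial u|\lesssim u$, it follows that
$$\frac{s|\partial u|^2}u\lesssim\frac{sI_1^2}u+\frac{sI_2^2}u+|I_3|.\tag{4.5}$$

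**Step 3: The oscillation of the oblique field.** By the last assertion of Lemma 8,
$$I_1=\int\big(\bar c(\tfrac s2,y)-\bar c(s,z)\big)\cdot\nabla\varphi_{s/2,z}(0,y)\,u(\tfrac s2,y)\,dy,$$
where $\varphi_{s/2,z}$ is formed with the same frozen coefficients as $\varphi$. By (4.1), $s|\nabla\varphi_{s/2,z}(0,y)|\lesssim P_{s/2}(y-z)$.

The measure $P_{s/2}(y-z)u(\frac s2,y)\,dy$ has mass $u(s,z)$, and the mean of $\bar c(\frac s2,\cdot)$ with respect to it is $\bar c(s,z)$. The Cauchy–Schwarz inequality thus bounds $I_1$ by a variance:
$$\frac{s^2I_1^2}{u(s,z)}\lesssim P_{s/2}*\big[(u|\bar c|^2)(\tfrac s2,\cdot)\big](z)-(u|\bar c|^2)(s,z).$$
The right-hand side is nonnegative for all $z\in\mathbb R^n$. Its integral over $\mathbb R^n$ is $\mathcal E(s/2)-\mathcal E(s)$, where $\mathcal E(s)=\int(u|\bar c|^2)(s,z)\,dz\in[0,C]$. Therefore
$$\int_\rho^1\!\!\int_{B_2'}\frac{sI_1^2}u\,dz\,ds\lesssim\int_\rho^1\big(\mathcal E(s/2)-\mathcal E(s)\big)\frac{ds}s\le\int_{\rho/2}^\rho\mathcal E(s)\frac{ds}s\lesssim1.\tag{4.6}$$

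**Step 4: The oscillation of the coefficients.** We claim that
$$\int_\rho^1\!\!\int_{B_2'}1_{\{u\le\Lambda\}}\frac{sI_2^2}u\,dz\,ds\lesssim\Lambda\|S_\rho\|_{L^{8d}(B_5')},\tag{4.7}$$
where $S_\rho(y)$ stands for $S_\rho(\Psi(0,y))$.

Choose a smooth $\zeta\ge0$ supported in $B_{1/8}(1,0)$, and let $\zeta_{r,y}(x)=\zeta((x-(0,y))/r)$. We normalize $\zeta$ so that
$$\int_0^\infty\!\!\int_{\mathbb R^n}\zeta_{r,y}\,\frac{dy\,dr}{r^d}=1\qquad\text{on }\{t>0\}.$$
Insert this identity in $I_2$. Only $r\le\frac12$ and $|y|\le5$ contribute, and the integrals in $(r,y)$ below are over this range. Write
$$X=\Psi(r,y),\qquad Y=\Psi(0,y),\qquad R=s+r+|y-z|.$$

The set $\Psi(\operatorname{supp}\zeta_{r,y})$ lies in $B_{r/4}(X)$. Also $B_{r/2}(X)\subset U$ and $B_{r/4}(X)\subset\Psi(B_{2r}(0,y))$. By (4.1), the gradient of $\zeta_{r,y}\chi D^2\varphi$ is at most $CR^{-n-2}/r$. Lemma 7(iii) and (4.3) now give
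$$|I_2|\lesssim\iint R^{-n-2}\,\tilde u\,e\,dy\,dr,$$
where
$$\tilde u=r^{-n}\mu(B'_{6r}(y)),\qquad e=\beta(X,\tfrac r4)+|A(X,\tfrac r4)-A(Z,s)|.$$
By Fubini's theorem,
$$\iint R^{-n-2}\tilde u\,dy\,dr\lesssim\int(s+|y'-z|)^{-n-1}d\mu(y')\lesssim u(s,z)/s.$$
The Cauchy–Schwarz inequality therefore yields
$$\frac{sI_2^2}{u(s,z)}\lesssim\iint R^{-n-2}\,\tilde u\,e^2\,dy\,dr.\tag{4.8}$$

We estimate $e$ and $\tilde u$ separately. Apply Lemma 7(ii) along doubling balls centered at $Y$ and at $Z$, joined by the inclusions $B_{r/4}(X)\subset B_{2r}(Y)$ and $B_{2R}(Y)\subset B_{4R}(Z)$. This gives
$$e\lesssim\int_r^{8R}\beta(Y,r')\frac{dr'}{r'}+\int_s^{8R}\beta(Z,r')\frac{dr'}{r'}.$$
Put $\eta=1/(4d)$ and
$$\hat\beta(y,r)^2=\int_r^\infty(r/r')^\eta\,\beta(\Psi(0,y),r')^2\,\frac{dr'}{r'}.$$
By the Cauchy–Schwarz inequality,
$$e^2\lesssim(R/r)^\eta\hat\beta(y,r)^2+(R/s)^\eta\hat\beta(z,s)^2,\tag{4.9}$$
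and by Fubini's theorem,
$$\int_0^\infty\hat\beta(y,r)^2\min\{1,r/\rho\}^{3/4}\frac{dr}r\lesssim S_\rho(y).\tag{4.10}$$

Let $\mathcal M$ be the Hardy–Littlewood maximal operator on $\mathbb R^n$. We always have $\tilde u\lesssim\mathcal M\mu(y)$. If $u(s,z)\le\Lambda$, we also have $\tilde u\lesssim\Lambda(R/s)(R/r)^n$, because $P_s(\cdot-z)\gtrsim sR^{-n-1}$ on $B'_{6r}(y)$. A geometric mean of these two bounds gives
$$\tilde u\lesssim\Lambda\,(R/s)^\eta(R/r)^{n\eta}\,\psi(y),\qquad\psi:=(\mathcal M\mu)^{1-\eta}1_{B_5'}.\tag{4.11}$$
Since $2\eta\le\frac14$ and $(n+1)\eta=\frac14$, the bounds (4.8), (4.9), and (4.11) combine to
$$1_{\{u\le\Lambda\}}\frac{sI_2^2}u\lesssim\Lambda\iint k\,\psi(y)\big(\hat\beta(y,r)^2+\hat\beta(z,s)^2\big)\,dy\,dr,\qquad k=(rs)^{-1/4}R^{-n-3/2}.$$

The kernel $k$ is radially decreasing in $y-z$, with integral $C(rs)^{-1/4}(r+s)^{-3/2}$. Consequently,
$$\int_\rho^\infty\!\!\int k\,dz\,ds\lesssim\frac{\min\{1,r/\rho\}^{3/4}}r,\qquad\iint k\,\psi(y)\,dy\,dr\lesssim\frac{\mathcal M\psi(z)}s.$$
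By (4.10), the left-hand side of (4.7) is at most $C\Lambda\int_{B_5'}(\psi+\mathcal M\psi)S_\rho$.

The exponent dual to $8d$ is $q'=(1-\eta/2)^{-1}$, and $q'(1-\eta)<1$. The weak $(1,1)$ inequality for $\mathcal M\mu$ therefore gives $\|\psi\|_{L^{q'}}\lesssim1$. Since $q'>1$, also $\|\mathcal M\psi\|_{L^{q'}}\lesssim1$. Hölder's inequality proves (4.7).

**Step 5: The entropy bound.** Combining (4.4)–(4.7), we have
$$\int_\rho^1\!\!\int_{B_2'}1_{\{u\le\Lambda\}}\frac{s|\nabla u|^2}u\,dz\,ds\lesssim1+\Lambda\|S_\rho\|_{L^{8d}(B_5')}.\tag{4.12}$$
Choose $\Phi\in C^2([0,\infty))$ with $\Phi=0$ on $[0,1]$, with $0\le\Phi''(u)\le u^{-1}1_{[1,\Lambda]}(u)$, and with $\Phi''(u)=1/u$ on $[2,\Lambda/2]$. Then
$$(u-\Lambda)_+\log(\Lambda/4)\le\Phi(u)\le u\log_+u,\qquad0\le\Phi'(u)\le\log_+u.$$
Let $\chi_0\ge0$ be a cutoff for $B_1'$ in $B_2'$, and set $\mathcal H(s)=\int\chi_0(z)\Phi(u(s,z))\,dz$. Since $u$ is harmonic,
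$$\mathcal H''(s)=\int\chi_0\,\Phi''(u)|\nabla u|^2\,dz-\int\Phi(u)\,\Delta\chi_0\,dz.$$
We have $u\lesssim s^{-n}$ and $\int u\,dz\le1$. Hence the last integral is $O(\log(2/s))$, and $|\mathcal H(1)|+|\mathcal H'(1)|\lesssim1$. Taylor's formula
$$\mathcal H(\rho)=\mathcal H(1)-(1-\rho)\mathcal H'(1)+\int_\rho^1(s-\rho)\mathcal H''(s)\,ds$$
and (4.12) give
$$\int_{B_1'}(u(\rho,z)-\Lambda)_+\,dz\lesssim\frac{1+\Lambda\|S_\rho\|_{L^{8d}(B_5')}}{\log\Lambda}.\tag{4.13}$$

Finally, $G(y)\le G^*_\rho(z)$ whenever $|y-z|\le\rho/2$. For $|y|\le\frac12$ this implies $G(y)\lesssim\int_{B_1'}P_\rho(y-z)G^*_\rho(z)\,dz$. Thus
$$\int_{B'_{1/2}}G\,d\mu\lesssim\int_{B_1'}G^*_\rho\,u(\rho,\cdot)\le\Lambda\int_{B_1'}G^*_\rho+\int_{B_1'}(u(\rho,\cdot)-\Lambda)_+.$$
Together with (4.13), this proves (3.5). ∎

### 4.2. Proofs of the auxiliary lemmas

*Proof of Lemma 7.* Testing with $\vartheta$ and using that $w$ is doubling bounds $|A(x,r)-A'|$. The triangle inequality then bounds $\beta(x,r)$, which proves (i).

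For (ii), take $A'=A(x',r')$ in (i), and use doubling and the inclusion $\mathcal T(x,r)\subset8\,\mathcal T(x',r')$.

For (iii), Lemma 9(ii) shows that $\zeta v/w$ is an element of $\mathcal T(x,r)$ multiplied by at most $Cv(B_r(x))/w(B_r(x))$. ∎

*Proof of Lemma 8.* The function $e^{-\kappa t+i\xi\cdot y}$ is annihilated by $\bar A:D^2$ exactly when $\kappa$ solves a quadratic equation. By ellipticity, one root $\kappa(\xi)$ satisfies $\operatorname{Re}\kappa\gtrsim|\xi|$. It is homogeneous of degree one and smooth for $\xi\ne0$. Writing $\bar c=(\bar c_1,\bar c')$, the symbol $\sigma(\xi)=\bar c_1\kappa(\xi)-i\bar c'\cdot\xi$ has the same properties.

Let $\sigma_0(\xi)=-|\xi|$ if $\partial=\partial_s$, and $\sigma_0(\xi)=-i\xi_j$ if $\partial=\partial_{z_j}$. Set
$$\varphi_{s,z}(t,y)=\frac1{(2\pi)^n}\int\frac{\sigma_0(\xi)}{\sigma(\xi)}\,e^{-s|\xi|-\kappa(\xi)t+i\xi\cdot(y-z)}\,d\xi.$$
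This function is real and satisfies the stated identities. Decompose the integral smoothly into the regions $|\xi|\sim2^j$. By integration by parts, the $l$-th derivatives of the $j$-th piece are bounded by $C2^{j(n+l)}(1+2^j(s+t+|y-z|))^{-n-4}$. Summing over $j\in\mathbb Z$ gives (4.1). ∎

## 5. Argument for Proposition 4: Moments of the square function

**Step 1: A Carleson estimate.** Fix a dyadic grid in $\mathbb R^d$. For a cube $Q$ of side $\ell(Q)$, let
$$a_Q=\frac1{w(Q)}\int_Qa\,w,\qquad\Delta_Q=\sum_{Q'\text{ child of }Q}(a_{Q'}-a_Q)1_{Q'}.$$
The functions $\Delta_Q$ are orthogonal in $L^2(w)$, and $a-a_Q=\sum_{Q'\subset Q}\Delta_{Q'}$ on $Q$. Define $\beta_Q\ge0$ by
$$\beta_Q^2\,w(Q)=\sum_{Q'\subset Q}\Big(\frac{\ell(Q')}{\ell(Q)}\Big)^\alpha\int|\Delta_{Q'}|^2w.$$
Since $a$ is bounded, orthogonality gives, for every cube $Q_0$ of the grid,
$$\sum_{Q\subset Q_0}\beta_Q^2\,w(Q)\lesssim\sum_{Q'\subset Q_0}\int|\Delta_{Q'}|^2w\lesssim w(Q_0).\tag{5.1}$$

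Let $\Theta=\sum_{Q\subset Q_0}\beta_Q^21_Q$. Expand $\Theta^k$ as a sum over nested cubes and apply (5.1) $k$ times. This gives $\int\Theta^kw\le k!\,C^kw(Q_0)$, so $w(\{\Theta>L\})/w(Q_0)$ decays exponentially in $L$. By (A.1), so does $|\{\Theta>L\}|/|Q_0|$. In particular,
$$\int_{Q_0}\Theta^{8d}\,dx\lesssim|Q_0|.\tag{5.2}$$

**Step 2: From cubes to balls.** Suppose $B_r(x)\subset Q$ and $\ell(Q)\le12r$, and let $\zeta\in\mathcal T(x,r)$. Since $\int\Delta_{Q'}w=0$, we may subtract a constant from $\zeta$ on each $Q'$. Thus
$$\Big|\int\zeta(a-a_Q)w\Big|\lesssim\sum_{Q'\subset Q}\Big(\frac{\ell(Q')}{\ell(Q)}\Big)^\alpha\int|\Delta_{Q'}|\,w\lesssim\beta_Q\,w(Q),$$
where the last step is the Cauchy–Schwarz inequality. Lemma 7(i) and doubling give $\beta(x,r)\lesssim\beta_Q$.

By the one-third trick, there are $3^d$ dyadic grids such that every ball $B_r(x)$ lies in a cube of side at most $12r$ from one of them. In each grid, cover $B_N$ by a bounded number of cubes $Q_0$ with side in $[12N,24N)$. Then (5.2) yields
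$$\frac1{|B_N|}\int_{B_N}\Big(\int_1^N\beta(x,r)^2\frac{dr}r\Big)^{8d}dx\lesssim1\qquad\text{for all }N\ge1.\tag{5.3}$$

**Step 3: Stationarity.** The expectation of the integrand in (5.3) does not depend on $x$. Letting $N\to\infty$, we find that $\int_1^\infty\beta(0,r)^2\frac{dr}r$ belongs to $L^{8d}(\mathbb P)$. Since $\beta\lesssim1$, so does $S_1(0)$. Dominated convergence, first in $r$ and then in $\omega$, gives $s_K\to0$. ∎

## 6. Argument for Proposition 6: Well-posedness of the effective problem

Uniqueness holds because every subsolution lies below every supersolution. Otherwise their difference $e$ has a positive maximum, necessarily on $\Gamma$. At that point $\nabla_\Gamma e=0$ and, by Hopf's lemma, $\partial_\nu e<0$. Then $\bar\gamma\cdot\nabla e<0$ at nearby points of $\Gamma_0$, which is a contradiction.

For existence we must close the gap between subsolutions and supersolutions. Write $\bar\gamma=\nu+b$ with $b$ tangential. Let $\mathcal P\psi$ solve $\phi-\bar a:D^2\phi=0$ in $D$ with boundary values $\psi$, and let $\mathcal N\psi=-\partial_\nu\mathcal P\psi$. We fix $q=2d$, so that $W^{1,q}(\Gamma)\subset C^{1/2}(\Gamma)$. Constants in this section may also depend on the data.

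**Step 1: Extremal approximations.** Take a partition of unity $(\chi_i)$ on $\Gamma$ with supports of diameter at most $1/j$. Let $E_i=\Gamma_0\cap\operatorname{supp}\chi_i$ and choose $p_i\in E_i$. Let $b_j$ be the tangential part of $\sum_i\chi_ib(p_i)$, and set
$$\delta_j=\sum_i\chi_i\operatorname*{osc}_{E_i}b,\qquad g_j^+=\sum_i\chi_i\sup_{E_i}\bar g,\qquad g_j^-=\sum_i\chi_i\inf_{E_i}\bar g.$$
On $\Gamma_0$ we have $|b-b_j|\le\delta_j$ and $g_j^-\le\bar g\le g_j^+$. By (K4) there are $\phi_j^\pm\in C^\infty(\bar D)$ with
$$\phi_j^\pm-\bar a:D^2\phi_j^\pm=f,\qquad-(\nu+b_j)\cdot\nabla\phi_j^\pm=g_j^\pm\pm\delta_j\sqrt{j^{-2}+|\nabla_\Gamma\phi_j^\pm|^2}.$$
Then $\phi_j^+$ is a supersolution and $\phi_j^-$ is a subsolution.

These functions also solve linear problems. Put
$$b_j^\pm=b_j\pm\frac{\delta_j\nabla_\Gamma\phi_j^\pm}{\sqrt{j^{-2}+|\nabla_\Gamma\phi_j^\pm|^2}},\qquad T_j^\pm=\mathcal N-b_j^\pm\cdot\nabla_\Gamma.$$
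The fields $b_j^\pm$ are smooth and uniformly bounded, and
$$b_j^\pm(p_j)\to b(p)\qquad\text{whenever }p_j\to p\in\Gamma_0.\tag{6.1}$$
Let $u_f$ solve the interior equation with zero boundary values. The traces $\psi_j^\pm$ of $\phi_j^\pm$ satisfy
$$\phi_j^\pm=u_f+\mathcal P\psi_j^\pm,\qquad T_j^\pm\psi_j^\pm=g_j^\pm+\partial_\nu u_f+O(1/j).\tag{6.2}$$

**Step 2: Limit operators.** By (K1) and (K2), the operators $(T_j^\pm)^{-1}:L^\infty\to C^\alpha$ are uniformly bounded. For the constant field $\bar a$ we have $S_\rho=0$. Corollary 5, with a smaller $\lambda$ and with $\rho\to0$, gives
$$\|(T_j^\pm)^{-1}h\|_\infty\lesssim\frac1{\log\Lambda}+\Lambda\|h\|_{L^1}\qquad\text{if }|h|\le1.$$
Both bounds hold first for smooth $h$, and then for all bounded $h$ by approximation and (K5).

By the Arzelà–Ascoli theorem and the separability of $L^1$, we may pass to a subsequence and find linear operators $\mathcal G^\pm:L^\infty\to C^\alpha$ such that
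$$(T_j^\pm)^{-1}h_j\to\mathcal G^\pm h\ \text{ in }C^{\alpha/2}\quad\text{whenever }h_j\to h\text{ boundedly a.e.}\tag{6.3}$$
For both signs, the right-hand side in (6.2) converges boundedly a.e. to $\bar g+\partial_\nu u_f$. It therefore remains to show that $\mathcal G^+=\mathcal G^-$.

Let $\mathcal D^\pm$ be the range of $\mathcal G^\pm$. We drop the sign in statements that hold for both. For smooth $\chi$,
$$T_j(\chi\psi)=\chi T_j\psi+[\mathcal N,\chi]\psi-(b_j\cdot\nabla_\Gamma\chi)\psi,\tag{6.4}$$
where from now on $b_j$ stands for $b_j^\pm$. The commutator is bounded on $C^{\alpha/2}$ by (K5). Together with (6.3), this shows that $\chi\mathcal D\subset\mathcal D$.

**Step 3: Points of continuity.** Let $p\in\Gamma_0$. Fix a smooth tangential field $b_0$ with $b_0(p)=b(p)$. By (K5), $\mathcal N-b_0\cdot\nabla_\Gamma:W^{1,q}\to L^q$ is invertible. Let $\zeta$ be a cutoff that equals $1$ on a neighborhood $O_p$ of $p$. If its support is small enough, (6.1) shows that the operators
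$$\tilde T_j=\mathcal N-\big(b_0+\zeta(b_j-b_0)\big)\cdot\nabla_\Gamma$$
have uniformly bounded inverses $L^q\to W^{1,q}$ for large $j$. They agree with $T_j$ on functions supported in $O_p$.

Let $\psi=\mathcal Gh$ and $\psi_j=T_j^{-1}h$. For $\chi$ supported in $O_p$, (6.4) shows that $\chi\psi_j$ is bounded in $W^{1,q}$. Hence $\psi\in W^{1,q}_{\rm loc}(O_p)$ and
$$T\psi:=\mathcal N\psi-b\cdot\nabla_\Gamma\psi=h\qquad\text{in }O_p.$$
The sets $O_p$ cover almost all of $\Gamma$. Thus $T$ is a well-defined linear map $\mathcal D^++\mathcal D^-\to L^\infty$, and $T\mathcal G^\pm h=h$. In particular, it suffices to prove that $\mathcal D^+=\mathcal D^-$.

Conversely, let $\psi\in W^{1,q}$ be supported in $O_p$, with $T\psi\in L^\infty$. Since $\tilde T_j\psi\to T\psi$ in $L^q$, the functions $\tilde\psi_j=\tilde T_j^{-1}T\psi$ converge to $\psi$ in $W^{1,q}$. Take $\chi$ supported in $O_p$ with $\chi\psi=\psi$. By (6.4) for $\tilde T_j$, the sequence $T_j(\chi\tilde\psi_j)=\tilde T_j(\chi\tilde\psi_j)$ converges boundedly a.e. Hence $\psi\in\mathcal D$ by (6.3).

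We conclude that $\mathcal D^+$ and $\mathcal D^-$ have the same elements supported in $O_p$.

**Step 4: Reduction to one point.** Let $\Gamma_*$ be the set of points that have no neighborhood with this last property. It is closed, and it is countable by Step 3. By a partition of unity, $\mathcal D^+$ and $\mathcal D^-$ have the same elements with support disjoint from $\Gamma_*$. So we must show that $\Gamma_*$ is empty.

Otherwise, by Baire's theorem, there are a point $p$ and an open set $O$ with $O\cap\Gamma_*=\{p\}$. After possibly exchanging the signs, some $\psi^+\in\mathcal D^+$ supported in $O$ does not belong to $\mathcal D^-$. Put
$$\psi^-=\mathcal G^-T\psi^+,\qquad E=\psi^+-\psi^-.$$
Then $E\not\equiv0$ and $TE=0$.

We say that $\psi$ is *locally in $\mathcal D$* on an open set if $\chi\psi\in\mathcal D$ for all smooth $\chi$ supported there. The function $E$ is locally in $\mathcal D^-$ on $\Gamma\setminus\{p\}$, and locally in $\mathcal D^+$ on $O\setminus\{p\}$.

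Such functions obey the maximum principle and the Harnack inequality. Indeed, let $\chi=1$ near a compact subset $K$ of the open set, and let $h_j$ be mollifications of $T(\chi\psi)$. The functions $\mathcal P(T_j^{-1}h_j+(1-\chi)\psi)$ converge uniformly to $\mathcal P\psi$ and are smooth up to $K$. Their derivatives in the direction $\nu+b_j$ are bounded on $K$ by $\|T\psi\|_\infty+o(1)$. Each comparison and each use of (K2) below is made for these approximations and passed to the limit. We now identify $\psi$ with $\mathcal P\psi$.

**Step 5: Removal of the point.** Write $\varrho=|x-p|$, $t=\operatorname{dist}(x,\Gamma)$, and $\Sigma_r=\bar D\cap\{\varrho=r\}$. The maximum principle in $\bar D\cap\{\varrho\ge r\}$, with $r\to0$, gives $|E|\le|E(p)|$. We normalize so that $E(p)=1$ and set $v=1-E$. Then
$$v\ge0,\qquad v(p)=0,\qquad-\bar a:D^2v=E\ge\tfrac12\quad\text{near }p.$$

We first show that, for some $c,\kappa>0$,
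$$v\ge c\,\varrho^{1-\kappa}\qquad\text{near }p.\tag{6.5}$$
On $\bar D\cap\{0<\varrho\le R\}$ consider
$$\varphi=(t+\delta\varrho)\varrho^{-\kappa}-2\delta R^{-1-\kappa}\varrho^2-Lt^2.$$
On $\Gamma$ we have $(\nu+b_j)\cdot\nabla\varphi\ge(1-C\delta)\varrho^{-\kappa}$, which is positive for small $\delta$. In the interior,
$$\bar a:D^2\big[(t+\delta\varrho)\varrho^{-\kappa}\big]\ge(\lambda\delta-C\kappa-C\varrho)\,\varrho^{-1-\kappa}\ge0$$
once $\kappa$ and $R$ are small. Hence $\bar a:D^2\varphi$ is bounded below. For large $L$ we have $\varphi\le0$ on $\Sigma_R$. Comparison in $\{r\le\varrho\le R\}$, with $r\to0$, shows that $v$ dominates a small multiple of $\varphi$. This proves (6.5).

Next, note that $v=(\psi^--\psi^-(p))-(\psi^+-\psi^+(p))$. For one of the choices $\psi=\psi^-$ and $\psi=-\psi^+$, the function $\phi=\psi-\psi(p)$ therefore satisfies
$$\ell:=\limsup_{x\to p}\phi/v\ge\tfrac12.$$
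Let $\mathcal D$ be the corresponding one of $\mathcal D^\pm$, so that $\psi\in\mathcal D$. Recall that $E$ is locally in this space on $O\setminus\{p\}$. Put $M=\|T\psi\|_\infty$. Comparison in a small punctured ball gives $\phi\le L'v-Mt$ for large $L'$. Hence $\ell<\infty$.

Choose $x_k\to p$ with $\phi(x_k)/v(x_k)\to\ell$. Let $r_k=|x_k-p|$, and let $\ell_k$ be the supremum of $\phi/v$ over $\{0<\varrho\le2r_k\}$. Then $\ell_k\to\ell$.

The functions $v$ and $\ell_kv-\phi$ are nonnegative near $\Sigma_{r_k}$. Apply the Harnack inequality to both, along a chain of a bounded number of balls covering the connected set $\Sigma_{r_k}$. The inhomogeneous terms are $O(r_k)$, which is $o(\min_{\Sigma_{r_k}}v)$ by (6.5). We obtain $v(x_k)\lesssim\min_{\Sigma_{r_k}}v$, and then
$$\max_{\Sigma_{r_k}}(\ell_kv-\phi)\lesssim(\ell_kv-\phi)(x_k)+O(r_k)=o\Big(\min_{\Sigma_{r_k}}v\Big).$$
Thus $\phi\ge v/4\ge c\,r_k^{1-\kappa}/4$ on $\Sigma_{r_k}$ for large $k$.

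But $\psi$ belongs to $\mathcal D$, so the maximum principle applies to it in all of $\bar D\cap\{\varrho\le r_k\}$, including the center. For large $L''$, the function $\phi-Mt-L''t^2$ attains its minimum over this set on $\Sigma_{r_k}$. It follows that
$$0=\phi(p)\ge c\,r_k^{1-\kappa}/4-O(r_k),$$
which is false for large $k$. Hence $\Gamma_*$ is empty, and the proposition is proved. ∎

## Appendix A. Oblique problems and adjoint solutions

We have used the following known results.

**(K1) Linear theory** ([14, Section 6.7], [24]). Consider a configuration and a function $G$ with bounded derivatives of all orders. Problem (3.1) has a unique bounded classical solution, which obeys local Schauder estimates up to the boundary. The same is true if $\gamma$ is multiplied by a positive constant.

Let $X$ be the diffusion with generator $a:D^2$, reflected along $\gamma$, and let $l$ be its boundary local time. The solution equals $\int G\,d\mu_x$, and Itô's formula gives (3.2), with
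$$\mu_x=\mathbf E_x\int_0^\infty e^{-l_s}\delta_{X_s}\,dl_s,\qquad m_x=\mathbf E_x\int_0^\infty e^{-l_s}\delta_{X_s}\,ds.$$
In $D$, the problem $W-a:D^2W=f$, $-\gamma\cdot\nabla W=g$ has a unique smooth solution for smooth data, and $\sup W\lesssim\sup f_++\sup g_+$.

**(K2) Hölder and Harnack estimates** ([18, Chapter 1]; see also [17]). Consider a configuration, a point $x\in\bar U$, and $r\le r_1(D)$. Suppose $|a:D^2v|\le M/r^2$ in $U\cap B_{2r}(x)$ and $|\gamma\cdot\nabla v|\le M/r$ on $\partial U\cap B_{2r}(x)$. Then
$$r^\alpha[v]_{C^\alpha(U\cap B_r(x))}\lesssim\sup_{U\cap B_{2r}(x)}|v|+M.$$
If also $v\ge0$, then $\sup_{U\cap B_r(x)}v\lesssim\inf_{U\cap B_r(x)}v+M$.

**(K3) Interior homogenization** ([20], [5]). Under (A1)–(A3) there is a constant matrix $\bar a$, with $\lambda I\le\bar a\le I$, such that the following holds for each $\phi\in C^\infty(\bar D)$. The solutions of $a^\varepsilon:D^2\phi_\varepsilon=\bar a:D^2\phi$ in $D$ with $\phi_\varepsilon=\phi$ on $\Gamma$ converge uniformly to $\phi$ almost surely.

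**(K4) Nonlinear oblique conditions** ([19] and Schauder theory). Let $H(x,\xi)$ be smooth on the tangent bundle of $\Gamma$, with $|D_\xi H|$ and $(|H|+|D_xH|)/(1+|\xi|)$ bounded. Then the problem $\phi-\bar a:D^2\phi=f$, $-\partial_\nu\phi=H(x,\nabla_\Gamma\phi)$ has a solution in $C^\infty(\bar D)$.

**(K5) The Dirichlet-to-Neumann operator** ([26, Chapters 7 and 13]). For a smooth tangential field $b$, the operator $\mathcal N-b\cdot\nabla_\Gamma$ is an elliptic pseudodifferential operator of order one. It is bijective on $C^\infty(\Gamma)$ by (K1), and hence an isomorphism $W^{1,q}\to L^q$ for $1<q<\infty$. For smooth $\chi$, the commutator $[\mathcal N,\chi]$ has order zero and is bounded on $C^\sigma(\Gamma)$ for $0<\sigma<1$.

**(K6) The ergodic theorem for Markov operators** ([16]). Let $R$ be a Markov operator with invariant probability measure $\mathbb Q$, and let $F$ be bounded. Then the Cesàro means of $R^jF$, and hence its Abel means, converge $\mathbb Q$-almost everywhere.

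The last lemma goes back to Bauman [3] and to Fabes and Stroock [11]. We include the short argument to make clear that the constants do not depend on the smoothness of $a$.

**Lemma 9.** *Let $a$ be smooth with $\lambda I\le a\le I$. Let $v\ge0$ and $w>0$ be adjoint solutions in $B_2$.*

*(i) $\|v\|_{L^{d/(d-1)}(B_1)}\lesssim v(B_{1/2})$.*

*(ii) $\sup_{B_1}v/w\lesssim\inf_{B_1}v/w$ and $\|v/w\|_{C^\alpha(B_1)}\lesssim v(B_1)/w(B_1)$.*

*(iii) There is a positive adjoint solution on $\mathbb R^d$, unique up to a constant factor.*

*Proof.* Let $\mathsf G$ be the Dirichlet Green function of $B_{3/2}$, and fix $z$ with $|z|=\frac54$. For smooth $f\ge0$ supported in $B_1$, let $W=\int\mathsf G(\cdot,y)f(y)\,dy$. The interior Harnack inequality on $\{|x|=\frac54\}$ and radial barriers show that $|\nabla W|$ is comparable to $W(z)$ on $\partial B_{3/2}$. Green's formula reads
$$\int vf=\int_{\partial B_{3/2}}v\,(a\nu\cdot\nu)\,|\nabla W|.$$
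Hence $v$ is comparable in $B_1$ to $\mathsf G(z,\cdot)\int_{\partial B_{3/2}}v$.

The ABP inequality gives $\|\mathsf G(z,\cdot)\|_{L^{d/(d-1)}}\lesssim1$, and a barrier gives $\int_{B_{1/2}}\mathsf G(z,\cdot)\gtrsim1$. This proves (i) and the Harnack inequality in (ii). The usual oscillation argument then gives the Hölder bound.

For (iii), take Green functions of larger and larger balls with poles tending to infinity, normalized to have mass one on $B_1$. By (i) they have a nonzero limit point, which is positive by the comparison above. If $w'$ is another positive solution, apply (ii) to $w'-(\inf w'/w)\,w$ on arbitrarily large balls. ∎

By (i) and scaling, the entire solution $w$ is doubling and satisfies a reverse Hölder inequality. It is therefore an $A_\infty$ weight [23, Chapter V]: there is $c=c(d,\lambda)>0$ such that
$$\frac{|E|}{|Q|}\lesssim\Big(\frac{w(E)}{w(Q)}\Big)^c\qquad\text{for all cubes }Q\text{ and measurable }E\subset Q.\tag{A.1}$$
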